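\documentclass[11pt]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\LL}[1]{\mathbf{L}^{#1}}
\newcommand{\CC}[1]{\mathbf{C}^{#1}}
\newcommand{\dd}[1]{\,\mathrm{d}#1}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A Short Proof of Well Posedness\\ for General Renewal Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
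\maketitle

\begin{abstract}
  \noindent We give a short, self-contained proof of the well
  posedness theorem of Colombo, Garavello, Marcellini and Rossi for
  systems of nonlinear, nonlocal renewal equations on
  $\R_+^m\times\R^n$. We show that the semi-entropy inequalities
  defining a solution are equivalent to an ordinary differential
  equation along almost every characteristic. This equivalence gives
  existence, uniqueness and the only $\LL1$ estimate that is
  needed. The proof uses neither doubling of variables nor trace
  theorems, and uniqueness holds for solutions that need not be
  bounded.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Populations structured by age, position or phenotype are often
modeled by transport equations in which births, deaths and
interactions depend on the state of the whole population. Colombo,
Garavello, Marcellini and Rossi~\cite{CGMR} gathered many such models
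in the following Initial--Boundary Value Problem (IBVP) for
$u=(u^1,\ldots,u^k)$ on $\cX=\R_+^m\times\R^n$:
\begin{equation}
  \label{eq:system}
  \left\{
    \begin{array}{l@{\qquad}l}
      \partial_t u^h+\diver_x\left(v^h(t,x)\,u^h\right)
      =p^h\left(t,x,u(t)\right)u^h+q^h\left(t,x,u,u(t)\right)
      & (t,x)\in I\times\cX
      \\
      u^h(t,\xi)=u_b^h\left(t,\xi,u(t)\right)
      & (t,\xi)\in I\times\partial\cX
      \\
      u^h(0,x)=u_o^h(x)
      & x\in\cX\,.
    \end{array}
  \right.
\end{equation}
Here $h=1,\ldots,k$, and $u(t)$ stands for the function
$x\mapsto u(t,x)$. Their main result, \cite[Theorem~2.2]{CGMR}, gives
local existence, uniqueness and Lipschitz dependence on the initial
datum in $\LL1$. Solutions are defined through the semi-entropy
inequalities of~\cite{Martin,Vovelle}, see also~\cite{Rossi}.

The proof in~\cite{CGMR}, the only one known to us, rests on the
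scalar equation $\partial_t u+\diver_x(vu)=pu+q$. It computes, face by
face, the Jacobian of the map sending a point to the foot of its
characteristic. It then derives an a priori bound and a separate
stability estimate with respect to $p$, $q$ and the data. For the fact
that the formula of characteristics gives a semi-entropy solution it
refers to~\cite{CHM,CR}. Uniqueness of bounded solutions comes from
the doubling of variables~\cite{Kruzkov}, in the boundary version
of~\cite{Martin}.

\smallskip

We prove the same theorem by a shorter route. In Lagrangian
coordinates, the semi-entropy functional is the integral of a one
dimensional functional over all characteristics,
see~\eqref{eq:key}. On a single characteristic, the inequalities hold
exactly when an ordinary differential equation holds with the correct
initial value (Lemma~\ref{lem:ode}). One implication gives existence
and the other gives uniqueness. The change of variables at the
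boundary is read off from the Divergence Theorem, so no Jacobian has
to be computed there. Finally, we treat the whole right hand side
of~\eqref{eq:system} as a source. The frozen problem is then linear in
its data, and its a priori bound is also its stability estimate.

Several ingredients are classical. Integration along characteristics
against a measure on the inflow boundary goes back to
Bardos~\cite{Bardos} and to Beals and Protopopescu~\cite{BP}. The
closest precedent for our argument is the work of Arlotti, Banasiak
and Lods~\cite{ABL}, who characterize the domain of an autonomous,
measure preserving transport operator by absolute continuity along
almost every characteristic. For weak solutions with rough velocities,
which require trace theory, see~\cite{Boyer,CDS}. Recovering the weak
formulation from extreme values of the entropy parameter is a device
of Kru\v zkov~\cite{Kruzkov}, and setting that parameter equal to the
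boundary datum is customary, see~\cite{Martin,Rossi}. The final
contraction argument is the usual one for semilinear and age
structured problems~\cite{GM,Segal}. Our contribution is to localize
the semi-entropy inequalities themselves, boundary term included, on
single characteristics. Besides basic measure theory, we use only the
$\CC1$ theory of ordinary differential equations, the Banach
Contraction Theorem and the Gronwall Lemma.

\smallskip

Section~\ref{sec:results} contains the definitions and statements,
Section~\ref{sec:app} an example, and Section~\ref{sec:proofs} the
proofs. We do not revisit the further results of~\cite{CGMR} on
positivity, global existence and dependence on parameters.

\section{Assumptions, Definitions and Results}
\label{sec:results}

Let $d=m+n$ and $\R_+=[0,+\infty[$. The time interval $I$ is either
$\R_+$ or a compact interval with left endpoint $0$. All time
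intervals contain $0$ and have positive length. On $\R^k$ we use the
norm $\norm{u}=\sum_h\abs{u^h}$; another choice only changes the
constants below. We write $\norm{\cdot}_1$ for the $\LL1$ norm on
$\cX$, and $\norm{v}_\infty$ for the supremum of the Euclidean norms
$\abs{v^h(t,x)}$ over $h$, $t$ and $x$. For a continuous map
$t\mapsto w(t)\in\LL1(\cX;\R^k)$, set
\begin{equation}
  \label{eq:frozen}
  \begin{aligned}
    G_w^h(t,x)&=p^h\left(t,x,w(t)\right)w^h(t,x)
    +q^h\left(t,x,w(t,x),w(t)\right),
    \\
    U_w^h(t,\xi)&=u_b^h\left(t,\xi,w(t)\right).
  \end{aligned}
\end{equation}

\begin{definition}[{\cite[Definition~2.1]{CGMR}}]
  \label{def:sol}
  A \emph{solution} to~\eqref{eq:system} on an interval
  $I'\subseteq I$ is a map $u\in\CC0(I';\LL1(\cX;\R^k))$ such that
  each $u^h$ is a semi-entropy solution on $I'$ to the scalar IBVP
  with velocity $v^h$, source $G_u^h$, boundary datum $U_u^h$ and
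  initial datum $u_o^h$.
\end{definition}

\noindent Semi-entropy solutions are defined in
\S~\ref{sec:semi}. The hypotheses of the next theorem are those
of~\cite[Theorem~2.2]{CGMR}.

\begin{theorem}
  \label{thm:main}
  Assume the following, where the inequalities are required for all
  $t\in I$, $x\in\cX$, $\xi\in\partial\cX$, $u,u'\in\R^k$ and
  $w,w'\in\LL1(\cX;\R^k)$.
  \begin{description}
  \item[(V)] Each $v^h$ belongs to
    $(\CC1\cap\LL\infty)(I\times\cX;\R^d)$ and has
    $\diver_x v^h\in\LL1_{\mathrm{loc}}(I;\LL\infty(\cX;\R))$. For
    some $V>0$, we have $v_i^h(t,\xi)>V$ for all $h$ and
    $i=1,\ldots,m$.

  \item[(P)] Each map $p(\cdot,\cdot,w)\colon I\times\cX\to\R^k$ is
    continuous and, for some $P_1,P_2>0$,
    \[
      \norm{p(t,x,w)}\le P_1+P_2\norm{w}_1\,,\qquad
      \norm{p(t,x,w)-p(t,x,w')}\le P_2\norm{w-w'}_1\,.
    \]

  \item[(Q)] Each map
    $q(\cdot,\cdot,\cdot,w)\colon I\times\cX\times\R^k\to\R^k$ is
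    continuous and, for some $Q_1,Q_3>0$ and
    $Q_2\in(\LL1\cap\LL\infty)(\cX;\R_+)$,
    \begin{align*}
      \norm{q(t,x,u,w)}
      &\le Q_1\norm{u}+Q_2(x)\norm{w}_1+Q_3\norm{u}\norm{w}_1\,,
      \\
      \norm{q(t,x,u,w)-q(t,x,u',w')}
      &\le\left(Q_1+Q_3\norm{w}_1\right)\norm{u-u'}
        +Q_3\norm{u'}\norm{w-w'}_1\,.
    \end{align*}

  \item[(BD)] Each map
    $u_b(\cdot,\cdot,w)\colon I\times\partial\cX\to\R^k$ is measurable
    and, for some $B\in(\LL1\cap\LL\infty)(\partial\cX;\R_+)$,
    \[
      \norm{u_b(t,\xi,w)}\le B(\xi)\left(1+\norm{w}_1\right),\qquad
      \norm{u_b(t,\xi,w)-u_b(t,\xi,w')}\le B(\xi)\norm{w-w'}_1\,.
    \]

  \item[(ID)] $u_o\in\LL1(\cX;\R^k)$.
  \end{description}
  Set
  $\Lambda(R)=P_1+Q_1+2(P_2+Q_3)R
  +\norm{v}_\infty\norm{B}_{\LL1(\partial\cX)}$. Then:
  \begin{description}
  \item[(WP.1)] Problem~\eqref{eq:system} has a solution on $[0,T_*]$
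    for some positive $T_*\in I$.

  \item[(WP.2)] Two solutions to~\eqref{eq:system}, bounded or not,
    coincide wherever both are defined.

  \item[(WP.3)] Let $\hat u$ and $\check u$ be solutions on $\hat I$
    and $\check I$, with initial data
    $\hat u_o,\check u_o\in\LL1(\cX;\R^k)$. For all
    $t\in\hat I\cap\check I$,
    \[
      \norm{\hat u(t)-\check u(t)}_1
      \le\mathcal{L}(t)\norm{\hat u_o-\check u_o}_1\,,
      \qquad
      \mathcal{L}(t)=e^{t\,\Lambda(R(t))},
    \]
    where $R(t)$ is the maximum of $\norm{\hat u(s)}_1$ and
    $\norm{\check u(s)}_1$ over $s\in[0,t]$. In particular,
    $\mathcal{L}$ is locally bounded on $\hat I\cap\check I$.
  \end{description}
\end{theorem}

\noindent The proof is in \S~\ref{sec:system}. In~\cite{CGMR},
\textbf{(WP.2)} is stated for bounded solutions only. However,
\textbf{(WP.3)} is stated there for arbitrary solutions, so a complete
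proof has to deal with unbounded ones in any case.

\subsection{Semi-Entropy Solutions to the Scalar Problem}
\label{sec:semi}

The scalar IBVP in Definition~\ref{def:sol} has the form
\begin{equation}
  \label{eq:scalar}
  \partial_t u+\diver_x\left(v(t,x)\,u\right)=g(t,x)\,,\qquad
  u(t,\xi)=u_b(t,\xi)\,,\qquad
  u(0,x)=u_o(x)\,.
\end{equation}
Fix a Lipschitz constant $\ell\ge\sup\abs{v}$ of the flux
$u\mapsto v\,u$. Let $s^\pm=\max\{\pm s,0\}$, and let
$\sgn^\pm(s)=\pm1$ if $\pm s>0$ and $\sgn^\pm(s)=0$ otherwise. For
this flux, \cite[Definition~2.6]{CGMR} reads as follows.

\begin{definition}
  \label{def:semi}
  A map $u\in\LL\infty_{\mathrm{loc}}(I';\LL1(\cX;\R))$ is a
  \emph{semi-entropy solution} to~\eqref{eq:scalar} on $I'$ if
  \begin{align*}
    \cE_\kappa^\pm(u,\varphi):={}
    &\int_{I'}\!\int_{\cX}\Big[(u-\kappa)^\pm
      \left(\partial_t\varphi+v\cdot\nabla_x\varphi\right)
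      +\sgn^\pm(u-\kappa)\left(g-\kappa\diver_x v\right)\varphi\Big]
      \dd x\dd t
    \\
    &+\int_{\cX}(u_o-\kappa)^\pm\,\varphi(0,x)\dd x
      +\ell\int_{I'}\!\int_{\partial\cX}(u_b-\kappa)^\pm\,\varphi\dd\xi\dd t
      \;\ge\;0
  \end{align*}
  for both signs, all $\kappa\in\R$ and all
  $\varphi\in\CC1_c(\left]-\infty,\sup I'\right[\times\R^d;\R_+)$.
\end{definition}

\begin{proposition}
  \label{prop:scalar}
  Let $v$ satisfy \textup{\textbf{(V)}} with $k=1$ on $[0,T]$. Let
  $g\in\LL1([0,T]\times\cX)$, $u_b\in\LL1([0,T]\times\partial\cX)$ and
  $u_o\in\LL1(\cX)$. Then~\eqref{eq:scalar} has exactly one
  semi-entropy solution $u$ on $[0,T]$, up to null sets. It belongs to
  $\CC0([0,T];\LL1(\cX))$, depends linearly on $(g,u_b,u_o)$ and
  satisfies, for all $t\in[0,T]$,
  \begin{equation}
    \label{eq:estimate}
    \norm{u(t)}_1\le\norm{u_o}_1
    +\int_0^t\left(\norm{g(s)}_1
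      +\norm{v}_\infty\norm{u_b(s)}_{\LL1(\partial\cX)}\right)\dd s\,.
  \end{equation}
\end{proposition}

\noindent The proof is in \S~\ref{sec:scalar}.

\section{A Sample Application}
\label{sec:app}

This section is not used in the proofs. Consider the epidemic model
of~\cite[\S~3.1]{CGMR}. The densities $u^1,\ldots,u^4$ of susceptible,
infective, hospitalized and recovered individuals depend on age and
position, $x=(a,y)\in\R_+\times\R^2$. The model is~\eqref{eq:system}
with $v^h=(1,\tilde v^h)$, $\tilde v^3=0$, $u_b=(S_b,0,0,0)$ and
\begin{align*}
  p&=-\left(\mu_S+\rho\otimes w^2,\ \mu_I+\kappa+\vartheta,\
     \mu_H+\eta,\ \mu_R\right),
  \\
  q&=\left(0,\ (\rho\otimes w^2)\,u^1,\ \kappa\,u^2,\
     \vartheta\,u^2+\eta\,u^3\right),
\end{align*}
where $(\rho\otimes w^2)(x)=\int_{\cX}\rho(x,x')\,w^2(x')\dd x'$. Let
the $\tilde v^h$ be bounded and $\CC1$, with bounded divergence. Let
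$\rho$ and the rates $\mu_S,\mu_I,\mu_H,\mu_R,\kappa,\vartheta,\eta$
be bounded and continuous, and let $S_b$ be measurable with
$\abs{S_b(t,y)}\le B(y)$ for some $B\in\LL1\cap\LL\infty$. The
function $\rho\otimes w^2$ is continuous, linear in $w$ and bounded by
$\norm{w}_1\sup\abs{\rho}$, so Theorem~\ref{thm:main} applies. The
local solution is therefore unique for every initial datum in $\LL1$,
without the sign and boundedness conditions under which uniqueness is
stated in~\cite[Proposition~3.1]{CGMR}.

\section{Analytic Proofs}
\label{sec:proofs}

\subsection{The Scalar Case}
\label{sec:scalar}

Let $v$ and $T$ be as in Proposition~\ref{prop:scalar}. Extend $v$ to
a bounded $\CC1$ field on $[-T,T]\times\R^d$ by applying the
reflection $v(-s)=4v(s/2)-3v(s)$, $s>0$, to each of the variables
$x_1,\ldots,x_m,t$ in turn. We label characteristics by their position
at the final time:
\[
  \partial_t X(t,y)=v\left(t,X(t,y)\right),\qquad X(T,y)=y\,.
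\]
By the standard theory~\cite[Chapter~V]{Hartman}, the map
$\Phi(t,y)=(t,X(t,y))$ is a $\CC1$ diffeomorphism of
$[-T,T]\times\R^d$ onto itself. Its Jacobian $J=\det D_yX$ is
continuous and positive and, for $\varphi$ of class $\CC1$,
\begin{equation}
  \label{eq:liouville}
  \partial_t J=\left((\diver_x v)\circ\Phi\right)J\,,\qquad
  \partial_t(\varphi\circ\Phi)
  =\left(\partial_t\varphi+v\cdot\nabla_x\varphi\right)\circ\Phi\,.
\end{equation}

Let $\cY$ be the interior of $\cX$. By \textbf{(V)}, a characteristic
that lies on $\partial\cX$ at a time in $[0,T[$ enters $\cY$
immediately. It cannot reach $\partial\cX$ from $\cY$ during $[0,T]$,
since the first of $X_1,\ldots,X_m$ to vanish would have a nonpositive
derivative. Thus $X(s,y)\in\cX$ implies $X(t,y)\in\cY$ for
$0\le s<t\le T$. Consequently, for $y\in\cY$,
\[
  \left\{t\in[0,T]\colon X(t,y)\in\cX\right\}=[\tau(y),T]
  \qquad\mbox{with } 0\le\tau(y)<T\,,
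\]
and $\Phi$ maps $D=\{(t,y)\colon y\in\cY,\ \tau(y)\le t\le T\}$ onto
$([0,T]\times\cX)\setminus(\{T\}\times\partial\cX)$. The function
$\tau$ is Borel, because $\tau(y)\le t$ means $X(t,y)\in\cX$. The
entry point $\gamma(y)=\Phi(\tau(y),y)$ belongs to
\[
  \Gamma=\left(\{0\}\times\cX\right)\cup
  \left(\left]0,T\right[\times\partial\cX\right).
\]
Let $\mu$ be the measure on $\Gamma$ equal to $\mathrm{d}x$ on the
first part and to $(v\cdot\nu)\dd\xi\dd t$ on the second. Here $\nu$
is the inner normal, so that $v\cdot\nu=v_i$ on the face $\xi_i=0$.

\begin{lemma}
  \label{lem:change}
  For nonnegative or integrable functions $F$,
  \begin{align}
    \label{eq:bulk}
    \int_0^T\!\!\int_{\cX}F\dd x\dd t
    &=\int_{\cY}\int_{\tau(y)}^T(F\circ\Phi)\,J\dd t\dd y\,,
    \\
    \label{eq:inflow}
    \int_\Gamma F\dd\mu
    &=\int_{\cY}F\left(\gamma(y)\right)J\left(\tau(y),y\right)\dd y\,.
  \end{align}
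\end{lemma}

\begin{proof}
  Formula~\eqref{eq:bulk} is the change of variables $\Phi$. For
  $F\in\CC1_c(\left]-\infty,T\right[\times\R^d)$, the Divergence
  Theorem, \eqref{eq:bulk} and~\eqref{eq:liouville} give
  \[
    \int_\Gamma F\dd\mu
    =-\int_0^T\!\!\int_{\cX}\left(\partial_tF+\diver_x(Fv)\right)\dd x\dd t
    =-\int_{\cY}\int_{\tau(y)}^T\partial_t\big[(F\circ\Phi)\,J\big]\dd t\dd y\,,
  \]
  which is~\eqref{eq:inflow} for such $F$. Both sides
  of~\eqref{eq:inflow} define Borel measures on
  $\left]-\infty,T\right[\times\R^d$. They are finite on compact sets,
  since $X(t,y)-y$ is bounded, and they agree on $\CC1_c$. Hence they
  coincide.
\end{proof}

In particular, the preimage under $\gamma$ of a $\mu$-null set, such
as the edges where $\nu$ is undefined, is Lebesgue null. The next
lemma treats a single characteristic.

\begin{lemma}
  \label{lem:ode}
  Let $0\le\tau<T$, let $j\in\CC1([\tau,T])$ be positive, and let
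  $z,f\in\LL1([\tau,T])$, $b\in\R$ and $c\ge1$. Set
  \[
    e_\kappa^\pm(\theta)
    =\int_\tau^T\Big[(z-\kappa j)^\pm\,\theta'
    +\sgn^\pm(z-\kappa j)\,(f-\kappa j')\,\theta\Big]\dd t
    +c\,j(\tau)\,(b-\kappa)^\pm\,\theta(\tau)\,.
  \]
  If
  \begin{equation}
    \label{eq:ode}
    z(t)=j(\tau)\,b+\int_\tau^tf(s)\dd s
    \qquad\mbox{for a.e. } t\in[\tau,T]\,,
  \end{equation}
  then $e_\kappa^\pm(\theta)\ge0$ for all $\kappa\in\R$ and all
  $\theta\in\CC1([\tau,T];\R_+)$ with $\theta(T)=0$. Conversely, if
  $e_\kappa^\pm(\theta)\ge0$ for both signs, all $\kappa\in\mathbb{Q}$
  and all $\theta\in\CC1_c(\left]-T,T\right[;\R_+)$,
  then~\eqref{eq:ode} holds.
\end{lemma}

\begin{proof}
  Suppose first that $z$ is absolutely continuous with $z'=f$. By the
  chain rule for positive and negative parts, the integrand above
  equals $\left((z-\kappa j)^\pm\,\theta\right)'$ almost
  everywhere. So, if $\theta(T)=0$,
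  \begin{equation}
    \label{eq:endpoint}
    e_\kappa^\pm(\theta)
    =j(\tau)\,\theta(\tau)\left[c\,(b-\kappa)^\pm
      -\left(\frac{z(\tau)}{j(\tau)}-\kappa\right)^\pm\right].
  \end{equation}
  Since $c\ge1$, this proves the first assertion.

  For the converse, take $\theta\ge0$ supported in
  $\left]\tau,T\right[$. As $\int_\tau^T(j\theta)'\dd t=0$, we have
  \[
    0\le e_\kappa^+(\theta)
    =\int_{\{z>\kappa j\}}(z\,\theta'+f\,\theta)\dd t
    +\kappa\int_{\{z\le\kappa j\}}(j\theta)'\dd t\,.
  \]
  For $\kappa<0$, we have $\abs{\kappa}\le\abs{z}/j$ on
  $\{z\le\kappa j\}$. Letting $\kappa\to-\infty$, dominated
  convergence gives $\int_\tau^T(z\,\theta'+f\,\theta)\dd t\ge0$.
  Changing the signs of $z$, $f$, $b$ and $\kappa$ exchanges $e^+$ and
  $e^-$, so the opposite inequality holds too. Thus $z'=f$ in the
  sense of distributions, and $z$ has an absolutely continuous
  representative, to which~\eqref{eq:endpoint} applies. Choose
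  $\theta$ with $\theta(\tau)>0$ and let $\kappa\to b$. We get
  $(z(\tau)/j(\tau)-b)^\pm\le0$ for both signs, that is,
  $z(\tau)=j(\tau)\,b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scalar}]
  Define $b$ and $c$ on $\Gamma$ by
  \[
    (b,c)=(u_o,1)\ \mbox{ on }\{0\}\times\cX\,,\qquad
    (b,c)=\left(u_b,\frac{\ell}{v\cdot\nu}\right)\
    \mbox{ on }\left]0,T\right[\times\partial\cX\,.
  \]
  Then $b\in\LL1(\Gamma,\mu)$, the function $c$ is bounded with
  $c\ge1$, and the last two terms of $\cE_\kappa^\pm(u,\varphi)$ add
  up to $\int_\Gamma c\,(b-\kappa)^\pm\varphi\dd\mu$.

  For any $u\in\LL1([0,T]\times\cX)$, the functions
  \[
    z=(u\circ\Phi)\,J\,,\qquad f=(g\circ\Phi)\,J
  \]
  belong to $\LL1(D)$ by~\eqref{eq:bulk}. For a.e.\ $y\in\cY$, let
  $e_\kappa^\pm(y;\theta)$ be the functional of Lemma~\ref{lem:ode}
  built from $\tau(y)$, $J(\cdot,y)$, $z(\cdot,y)$, $f(\cdot,y)$,
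  $b(\gamma(y))$ and $c(\gamma(y))$. By Lemma~\ref{lem:change}
  and~\eqref{eq:liouville}, every test function $\varphi$ satisfies
  \begin{equation}
    \label{eq:key}
    \cE_\kappa^\pm(u,\varphi)
    =\int_{\cY}e_\kappa^\pm\big(y;\,(\varphi\circ\Phi)(\cdot,y)\big)\dd y\,,
  \end{equation}
  and the integral converges absolutely.

  \paragraph{Existence and the Estimate.}
  Define $u=(z/J)\circ\Phi^{-1}$, where
  \begin{equation}
    \label{eq:formula}
    z(t,y)=b\left(\gamma(y)\right)J\left(\tau(y),y\right)
    +\int_{\tau(y)}^tf(s,y)\dd s\,,\qquad(t,y)\in D\,.
  \end{equation}
  This $u$ is linear in the data. By Lemma~\ref{lem:change},
  \[
    \norm{u(t)}_1=\int_{\{\tau\le t\}}\abs{z(t,y)}\dd y
    \le\int_{\Gamma\cap([0,t]\times\cX)}\abs{b}\dd\mu
    +\int_0^t\norm{g(s)}_1\dd s\,,
  \]
  which gives~\eqref{eq:estimate}. By Lemma~\ref{lem:ode}, the
  integrand in~\eqref{eq:key} is nonnegative. Hence $u$ is a
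  semi-entropy solution.

  \paragraph{Uniqueness.}
  Let $u$ be any semi-entropy solution. Take
  $\theta\in\CC1_c(\left]-T,T\right[;\R_+)$ and
  $\psi\in\CC1_c(\cY;\R_+)$. The relation
  $\varphi(\Phi(t,y))=\theta(t)\,\psi(y)$, with $\varphi=0$ for
  $t<-T$, defines an admissible test function. For this $\varphi$,
  \eqref{eq:key} gives
  $\int_{\cY}\psi(y)\,e_\kappa^\pm(y;\theta)\dd y\ge0$. Since $\psi$
  is arbitrary, $e_\kappa^\pm(y;\theta)\ge0$ for a.e.\ $y$. We can
  choose a single exceptional null set for all rational $\kappa$ and
  for a countable family of functions $\theta$ that is dense in
  $\CC1_c(\left]-T,T\right[;\R_+)$ for the $\CC1$ norm. Outside this
  set the inequalities hold for all $\theta$, by continuity. By
  Lemma~\ref{lem:ode}, $z$ is given by~\eqref{eq:formula} almost
  everywhere.

  \paragraph{Continuity in Time.}
  Extend $z$ in~\eqref{eq:formula} by zero to $[0,T]\times\R^d$. It is
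  dominated by
  $\abs{b(\gamma(y))}J(\tau(y),y)+\int_{\tau(y)}^T\abs{f(s,y)}\dd s$,
  an integrable function of $y\in\cY$. Fix $t_o\in[0,T]$. For a.e.\
  $y$, the map $z(\cdot,y)$ is continuous at $t_o$: a jump requires
  $\tau(y)=t_o>0$, hence $X(t_o,y)\in\partial\cX$, and such $y$ form a
  null set. So $z\in\CC0([0,T];\LL1(\R^d))$. Now $u(t)=A_t\,z(t)$,
  where
  \[
    A_t\,\zeta=\left(\zeta/J(t,\cdot)\right)\circ X(t,\cdot)^{-1}
  \]
  is a linear isometry of $\LL1(\R^d)$. The map $t\mapsto A_t\,\zeta$
  is continuous in $\LL1$ when $\zeta\in\CC0_c(\R^d)$, and therefore,
  by density, for all $\zeta\in\LL1(\R^d)$. It follows that
  $u\in\CC0([0,T];\LL1(\cX))$.
\end{proof}

\subsection{The Case of a System}
\label{sec:system}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Fix a positive $T\in I$ and let $E_T=\CC0([0,T];\LL1(\cX;\R^k))$,
  with the supremum norm.

  \paragraph{The Operator $\cT$.}
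  For $w\in E_T$, the maps $G_w$ and $U_w$ in~\eqref{eq:frozen} are
  measurable. Indeed, $p$, $q$ and $u_b$ are measurable in $(t,x)$ or
  $(t,\xi)$, and continuous in the remaining variables, which range
  over separable spaces. If $w,w'\in E_T$ have norm at most $R$, then
  \textbf{(P)} and \textbf{(Q)} give
  \begin{align*}
    \norm{G_w(t,x)-G_{w'}(t,x)}
    \le{}&\big(P_1+Q_1+(P_2+Q_3)R\big)\norm{w(t,x)-w'(t,x)}
    \\
    &+(P_2+Q_3)\norm{w'(t,x)}\,\norm{w(t)-w'(t)}_1\,.
  \end{align*}
  Integrating in $x$ and using \textbf{(BD)}, we obtain
  \[
    \norm{G_w(t)-G_{w'}(t)}_1
    +\norm{v}_\infty\norm{U_w(t)-U_{w'}(t)}_{\LL1(\partial\cX)}
    \le\Lambda(R)\norm{w(t)-w'(t)}_1\,.
  \]
  For $w=0$ we have $G_0=0$ and $\norm{U_0(t,\xi)}\le B(\xi)$. Hence
  $G_w$ and $U_w$ are integrable on $[0,T]\times\cX$ and
  $[0,T]\times\partial\cX$ for every $w\in E_T$.

  Let $\cT(u_o,w)\in E_T$ be the map whose $h$-th component is the
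  solution given by Proposition~\ref{prop:scalar} for the velocity
  $v^h$ and the data $(G_w^h,U_w^h,u_o^h)$. By the uniqueness in that
  proposition,
  \begin{equation}
    \label{eq:fixed}
    u\in E_T\mbox{ solves~\eqref{eq:system} on }[0,T]
    \quad\Longleftrightarrow\quad u=\cT(u_o,u)\,.
  \end{equation}
  By linearity and~\eqref{eq:estimate}, summed over $h$, for $w,w'$ of
  norm at most $R$ we have
  \begin{align}
    \label{eq:lip}
    \norm{\cT(u_o,w)(t)-\cT(u_o',w')(t)}_1
    &\le\norm{u_o-u_o'}_1+\Lambda(R)\int_0^t\norm{w(s)-w'(s)}_1\dd s\,,
    \\
    \label{eq:zero}
    \norm{\cT(u_o,0)(t)}_1
    &\le\norm{u_o}_1+\Lambda(R)\,t\,.
  \end{align}

  \paragraph{Existence for Small Times.}
  Let $R=\norm{u_o}_1+1$, and choose a positive $T_*\in I$ with
  $T_*\,\Lambda(R)\,(R+1)\le1$. By~\eqref{eq:lip} and~\eqref{eq:zero},
  $\cT(u_o,\cdot)$ maps the closed ball of radius $R$ in $E_{T_*}$
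  into itself, with Lipschitz constant at most
  $T_*\,\Lambda(R)\le1/2$. Its fixed point is a solution
  by~\eqref{eq:fixed}. This proves \textbf{(WP.1)}.

  \paragraph{Continuous Dependence and Uniqueness.}
  Let $T\in\hat I\cap\check I$ be positive. The restrictions of
  $\hat u$ and $\check u$ to $[0,T]$ are solutions, since every test
  function for $[0,T]$ is also one for a larger interval. By
  \eqref{eq:fixed} and~\eqref{eq:lip}, for $t\in[0,T]$,
  \[
    \norm{\hat u(t)-\check u(t)}_1
    \le\norm{\hat u_o-\check u_o}_1
    +\Lambda\left(R(T)\right)\int_0^t\norm{\hat u(s)-\check u(s)}_1\dd s\,.
  \]
  The Gronwall Lemma gives \textbf{(WP.3)}, and the case
  $\hat u_o=\check u_o$ gives \textbf{(WP.2)}.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{ABL} L.~Arlotti, J.~Banasiak, and B.~Lods. A new approach to
  transport equations associated to a regular field: trace results and
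  well-posedness. \emph{Mediterr. J. Math.}, 6:367--402, 2009.
  arXiv:math/0610808.

\bibitem{Bardos} C.~Bardos. Probl\`emes aux limites pour les
  \'equations aux d\'eriv\'ees partielles du premier ordre \`a
  coefficients r\'eels; th\'eor\`emes d'approximation; application \`a
  l'\'equation de transport. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)},
  3:185--233, 1970.

\bibitem{BP} R.~Beals and V.~Protopopescu. Abstract time-dependent
  transport equations. \emph{J. Math. Anal. Appl.}, 121:370--405,
  1987.

\bibitem{Boyer} F.~Boyer. Trace theorems and spatial continuity
  properties for the solutions of the transport equation.
  \emph{Differential Integral Equations}, 18:891--934, 2005.

\bibitem{CGMR} R.~M. Colombo, M.~Garavello, F.~Marcellini, and
  E.~Rossi. General renewal equations motivated by biology and
  epidemiology. \emph{J. Differential Equations}, 354:133--169, 2023.
  Statement numbers refer to arXiv:2301.01539.

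\bibitem{CHM} R.~M. Colombo, M.~Herty, and M.~Mercier. Control of the
  continuity equation with a non local flow. \emph{ESAIM Control
    Optim. Calc. Var.}, 17:353--379, 2011.

\bibitem{CR} R.~M. Colombo and E.~Rossi. Hyperbolic predators vs.\
  parabolic prey. \emph{Commun. Math. Sci.}, 13:369--400, 2015.

\bibitem{CDS} G.~Crippa, C.~Donadello, and L.~V. Spinolo.
  Initial-boundary value problems for continuity equations with BV
  coefficients. \emph{J. Math. Pures Appl.}, 102:79--98, 2014.
  arXiv:1304.0975.

\bibitem{GM} M.~E. Gurtin and R.~C. MacCamy. Non-linear age-dependent
  population dynamics. \emph{Arch. Rational Mech. Anal.}, 54:281--300,
  1974.

\bibitem{Hartman} P.~Hartman. \emph{Ordinary Differential Equations}.
  Classics in Applied Mathematics 38. SIAM, Philadelphia, 2002.

\bibitem{Kruzkov} S.~N. Kru\v zkov. First order quasilinear equations
  with several independent variables. \emph{Mat. Sb. (N.S.)},
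  81(123):228--255, 1970.

\bibitem{Martin} S.~Martin. First order quasilinear equations with
  boundary conditions in the $L^\infty$ framework.
  \emph{J. Differential Equations}, 236:375--406, 2007.

\bibitem{Rossi} E.~Rossi. Definitions of solutions to the IBVP for
  multi-dimensional scalar balance laws. \emph{J. Hyperbolic
    Differ. Equ.}, 15:349--374, 2018. arXiv:1705.09109.

\bibitem{Segal} I.~Segal. Non-linear semi-groups. \emph{Ann. of
    Math. (2)}, 78:339--364, 1963.

\bibitem{Vovelle} J.~Vovelle. Convergence of finite volume monotone
  schemes for scalar conservation laws on bounded domains.
  \emph{Numer. Math.}, 90:563--596, 2002.

\end{thebibliography}
}

\end{document}
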